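\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\p}{\partial}
\DeclareMathOperator{\Ai}{Ai}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}[section]
\newtheorem*{TA}{Theorem A}

\begin{document}

\title[Dispersive blow-up for the ZK equation]{A Short Proof of Dispersive Blow-up for the Zakharov-Kuznetsov Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Linares, Pastor and Drumond Silva on dispersive blow-up for the two dimensional Zakharov-Kuznetsov equation. We take smooth data in $H^2(\R^2)$ whose free evolution has an unbounded gradient at every positive integer time. At this regularity the nonlinearity belongs to $W^{1,1}(\R^2)$, and the boundedness of the Airy function suffices to show that the Duhamel term is $C^1$. The argument also covers the generalized Zakharov-Kuznetsov equation.
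\end{abstract}

\maketitle

\section{Introduction}

This note concerns real valued solutions of the initial value problem (IVP)
\begin{equation}\label{zk}
\begin{cases}
\p_tu+\p_x\Delta u+u^k\p_xu=0,\qquad (x,y)\in\R^2,\ t\in\R,\\
u(x,y,0)=u_0(x,y),
\end{cases}
\end{equation}
where $k\in\Z^+=\{1,2,\dots\}$. For $k=1$ this is the Zakharov-Kuznetsov (ZK) equation, and for $k\ge2$ it is the generalized Zakharov-Kuznetsov (gZK) equation. The ZK equation was proposed in \cite{KZ} as a model for ion-acoustic waves in a magnetized plasma, and a rigorous derivation is given in \cite{LLS}.

The Cauchy problem is well understood. For $k=1$, Faminskii \cite{F} used the conservation of mass and energy to obtain global well-posedness in $H^m(\R^2)$ for every integer $m\ge1$. Rougher data were treated in \cite{LPa2,GH,MP,Ki}, and weighted spaces in \cite{BJM,FP}. For $k\ge2$ we refer to \cite{LPa2,LPa1,FLP}.

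Our subject is dispersive blow-up, in which waves issuing from a smooth datum focus and create a point singularity. Benjamin, Bona and Mahony \cite{BBM} noticed this effect for the linearized Korteweg-de Vries (KdV) equation, and Bona and Saut \cite{BS1} established it for the generalized KdV equations. Further results of KdV type are in \cite{LS,LPS,MuP}, and Schr\"odinger equations are studied in \cite{BS2,BPSS,HT}. The common scheme is to produce the singularity in the free evolution and then to check that the Duhamel term is too regular to cancel it.

Following Gr\"unrock and Herr \cite{GH}, we put $\mu=4^{-1/3}$ and take $\mu(x\pm\sqrt3\,y)$ as new space variables. Then \eqref{zk} turns into
\begin{equation}\label{zks}
\begin{cases}
\p_tv+\p_x^3v+\p_y^3v+\mu\, v^k(\p_xv+\p_yv)=0,\\
v(x,y,0)=v_0(x,y).
\end{cases}
\end{equation}
Let $V(t)$ be the Fourier multiplier with symbol $e^{it(\xi^3+\eta^3)}$. Duhamel's formula for \eqref{zks} reads
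\begin{equation}\label{duhamel}
v(t)=V(t)v_0-\mu z_k(t),\qquad
z_k(t)=\int_0^tV(t-t')\big(v^k(\p_xv+\p_yv)\big)(t')\,dt'.
\end{equation}
In this setting Linares, Pastor and Drumond Silva obtained the following result.

\begin{TA}[{\cite[Theorem 1.1]{LPD}}]
Let $k=1$ and $1\le s<2$. For some $r>0$ there is a datum $v_0\in H^s(\R^2)\cap C^\infty(\R^2)\cap L^2(\langle x\rangle^r\,dxdy)$ for which \eqref{zks} has a global solution $v\in C(\R:H^s(\R^2))$ with
\begin{equation}\label{dbu}
\begin{cases}
v(t)\in C^1(\R^2), & t>0,\ t\notin\Z^+,\\
v(t)\in C^1(\R^2\setminus\{(0,0)\})\setminus C^1(\R^2), & t\in\Z^+,
\end{cases}
\end{equation}
and with $z_1(t)\in C^1(\R^2)$ for all $t>0$.
\end{TA}

The proof in \cite{LPD} starts from a conical singularity, which just fails to be in $H^2$, and shows that $z_1(t)\in H^{2+a}$ for some $a>0$. It combines Kato smoothing, Strichartz and maximal function estimates, the weighted local theory, a weighted Kato-Ponce inequality, and interpolation between weights and derivatives. Ban and Shan \cite{BaS} treat three dimensions, also by means of weighted spaces and Kato smoothing.

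We shall prove the following statement without these tools.

\begin{theorem}\label{main1}
Let $k=1$. There is a real valued datum
\[
v_0\in H^2(\R^2)\cap C^\infty(\R^2)\cap L^2\big((1+x^2+y^2)\,dxdy\big)
\]
such that the solution of \eqref{zks} is global, belongs to $C(\R:H^2(\R^2))$, and satisfies \eqref{dbu}. Furthermore, $z_1(t)\in C^1(\R^2)$ for all $t>0$, and
\begin{equation}\label{infty}
\lim_{(x,y)\to(0,0)}\p_xv(x,y,n)=+\infty,\qquad n\in\Z^+.
\end{equation}
\end{theorem}

\begin{remark}
Theorem \ref{main1} contains Theorem A, with $r=2$ and with one datum for all $s\in[1,2)$. The only nonlinear result quoted in its proof is the existence of global $H^2$ solutions \cite{F}.
\end{remark}

The proof rests on the choice of the space $H^2(\R^2)$. This space is not contained in $C^1(\R^2)$, so it leaves room for the singularity. On the other hand, if $v\in H^2$, then every term of $\nabla\big(v(\p_xv+\p_yv)\big)$ is a product of two $L^2$ functions. Since $V(t)$ maps $L^1$ into $L^\infty$ with norm $O(|t|^{-2/3})$, we get
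\[
\|\nabla z_1(t)\|_{L^\infty}\lesssim\int_0^t(t-t')^{-2/3}\|v(t')\|_{H^2}^2\,dt'<\infty .
\]
This is the only nonlinear estimate needed. In particular we neither prove nor use the bound for $z_1$ in $H^{2+a}$.

Several ingredients come from earlier work. The closest in method is that of Hong and Taskovi\'c \cite{HT}, who simplified \cite{BPSS} by integrating a dispersive estimate in time to bound the Duhamel term of the semilinear Schr\"odinger equation, for data up to the critical space $H^{d/2}(\R^d)$. The use of the Airy kernel in this problem goes back to \cite{BBM,BS1}. The superposition of backward evolutions of one singular profile is taken from \cite{LPS,LPD}, and the iterated logarithm is the textbook counterexample to the critical Sobolev embedding. What we add is the observation that at the endpoint $H^2$ the mechanism of \cite{HT} handles the derivative nonlinearity of \eqref{zks}, with no gain of derivatives required.

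\medskip

{\bf Case $k\ge2$}. The same datum works for every power.

\begin{theorem}\label{main2}
Let $k\ge2$, $\varepsilon>0$, and let $v_0$ be the datum \eqref{data} used for Theorem \ref{main1}. If $v\in C([0,T]:H^2(\R^2))$ solves \eqref{zks} with $v(0)=\varepsilon v_0$, then $z_k(t)\in C^1(\R^2)$, \eqref{dbu} and \eqref{infty} all hold at the times in $(0,T]$.
\end{theorem}

As in \cite[Theorem 1.2]{LPD}, one obtains a global statement by taking $\varepsilon$ small and appealing to the small data theory of \cite{LPa2,LPa1,FLP}.

\medskip

Section \ref{prelim} collects the two properties of $V(t)$ that we use. The datum is built in Section \ref{linear}, and Theorem \ref{main1} is proved in Section \ref{k1}. Section \ref{ext} is not needed for Theorem \ref{main1}. There we prove Theorem \ref{main2}, and we show that $z_1(t)$ is $C^1$ for all solutions in $H^s$, $s>3/2$, including those considered in \cite{LPD}.

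\section{Notation and Preliminary Estimates}\label{prelim}

We write $X=(x,y)$ for points of $\R^2$ and $\langle\cdot\rangle=(1+|\cdot|^2)^{1/2}$. The notation $a\lesssim b$ stands for $a\le cb$ with a constant $c$. Function spaces are taken over $\R^2$, and $W^{1,1}$ consists of the integrable functions with integrable gradient. A function with a continuous representative is identified with that representative.

The Airy function $\Ai$ is the inverse Fourier transform of $e^{i\xi^3/3}$. It is real valued, smooth and bounded on $\R$ (see \cite[Chapter 9]{NIST}). Hence so is
\[
A(x,y)=3^{-2/3}\Ai(3^{-1/3}x)\Ai(3^{-1/3}y).
\]
By scaling, for $t\ne0$ the symbol $e^{it(\xi^3+\eta^3)}$ is the Fourier transform of
\begin{equation}\label{kernel}
K_t(X)=|t|^{-2/3}A(t^{-1/3}X),
\end{equation}
where $t^{1/3}$ is the real cube root.

\begin{lemma}\label{airy}
Let $f\in L^1\cap L^2$ and $t\neq0$.
\begin{enumerate}
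\item[(i)] $V(t)f=K_t*f$, where $K_t$ is smooth and $\|K_t\|_{L^\infty}\lesssim|t|^{-2/3}$.
\item[(ii)] If $f$ has compact support, then $V(t)f\in C^\infty$. Moreover, for all $\delta,R>0$ and every multi-index $\alpha$,
\[
\sup_{|t|\ge\delta}\ \sup_{|X|\le R}|\p^\alpha V(t)f(X)|<\infty.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The bound in (i) is read off from \eqref{kernel}. The identity holds for Schwartz functions and extends to $L^1\cap L^2$ by density. For (ii), let $f$ be supported in $\{|X|\le R'\}$. Differentiating $K_t*f$ under the integral sign gives, for $|t|\ge\delta$ and $|X|\le R$,
\[
|\p^\alpha V(t)f(X)|\le\delta^{-(2+|\alpha|)/3}\,\|f\|_{L^1}\max_{|Y|\le\delta^{-1/3}(R+R')}|\p^\alpha A(Y)|.\qedhere
\]
\end{proof}

\section{Linear singularities}\label{linear}

Fix a real valued $\chi\in C_c^\infty(\{|X|<1/2\})$ with $\chi=1$ for $|X|\le1/4$, and set
\[
\phi(X)=\chi(X)\,x\log\log\frac1{|X|},\qquad \phi(0)=0.
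\]
This function is continuous, compactly supported, and smooth away from the origin. Put $\rho=|X|$ and $L=\log(1/\rho)$. For $0<\rho<1/4$ we have $L>1$, and direct differentiation gives
\begin{equation}\label{phi}
\p_x\phi=\log L-\frac{x^2}{\rho^2L},\qquad
\p_y\phi=-\frac{xy}{\rho^2L},\qquad
|\nabla^2\phi|\lesssim\frac1{\rho L}.
\end{equation}
In particular $\p_x\phi(X)\to+\infty$ as $X\to0$. Since
\[
\int_0^{1/4}\frac{\rho\,d\rho}{\rho^2L^2}=\frac1{\log4},
\]
the classical derivatives of $\phi$ of order at most two are in $L^2$. They are also its weak derivatives, as one sees by integrating by parts on the horizontal and vertical lines that miss the origin. Thus $\phi\in H^2$.

Our datum is the real valued function
\begin{equation}\label{data}
v_0=\sum_{j=1}^\infty2^{-j}V(-j)\phi .
\end{equation}

\begin{lemma}\label{lin}
We have $v_0\in H^2$ and $\langle X\rangle v_0\in L^2$. Moreover,
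\[
V(t)v_0\in C^\infty\quad\text{for } t\in\R\setminus\Z^+,\qquad
V(n)v_0-2^{-n}\phi\in C^\infty\quad\text{for } n\in\Z^+.
\]
In particular $v_0\in C^\infty$.
\end{lemma}

\begin{proof}
The series \eqref{data} converges in $H^2$, on which $V(t)$ is unitary. Differentiating $e^{it(\xi^3+\eta^3)}\widehat\phi$ with respect to $\xi$ and using Plancherel's theorem, we get
\[
\|xV(t)\phi\|_{L^2}\le\|x\phi\|_{L^2}+3|t|\,\|\p_x^2\phi\|_{L^2},
\]
and likewise with $y$ in place of $x$. Hence $\|\langle X\rangle v_0\|_{L^2}\lesssim\sum_j j\,2^{-j}<\infty$.

Now fix $t\in\R$, so that $V(t)v_0=\sum_j2^{-j}V(t-j)\phi$ in $H^2$. The numbers $|t-j|$ with $j\in\Z^+$, $j\neq t$, are bounded below by some $\delta>0$. By Lemma \ref{airy}(ii), the series
\[
\sum_{j\ne t}2^{-j}V(t-j)\phi
\]
and all its termwise derivatives converge locally uniformly, so its sum is smooth. This sum equals $V(t)v_0$ if $t\notin\Z^+$, and it equals $V(n)v_0-2^{-n}\phi$ if $t=n\in\Z^+$.
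\end{proof}

\section{Proof of nonlinear smoothing for $k=1$}\label{k1}

We begin with the existence result that we need.

\begin{theorem}[\cite{F}]\label{gwp}
For $k=1$, the IVP \eqref{zks} is globally well-posed in $H^2$. In particular, every real valued $v_0\in H^2$ gives rise to a solution $v\in C(\R:H^2)$, which satisfies \eqref{duhamel}.
\end{theorem}

In \cite{F} this is stated for \eqref{zk} and positive times. The linear change of variables above and the symmetry $(X,t)\mapsto(-X,-t)$ give the present form.

The next proposition is a statement about the linear equation only.

\begin{proposition}\label{smooth}
Let $F\in C([0,T]:W^{1,1}\cap L^2)$ and $0<t\le T$. Then
\[
z(t)=\int_0^tV(t-t')F(t')\,dt'\in C^1(\R^2).
\]
\end{proposition}

\begin{proof}
For $G\in C([0,T]:L^1)$ define
\[
\mathcal IG(X)=\int_0^t\int_{\R^2}K_{t-t'}(X-Y)\,G(Y,t')\,dY\,dt'.
\]
By Lemma \ref{airy}(i), the integrand is continuous in $X$ and is bounded by
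\[
c\,(t-t')^{-2/3}|G(Y,t')|.
\]
This majorant does not depend on $X$, and its integral is at most $3c\,t^{1/3}\sup_{t'}\|G(t')\|_{L^1}$. By dominated convergence, $\mathcal IG$ is bounded and continuous.

We have $V(t-t')F(t')=K_{t-t'}*F(t')$, and the distributional gradient of this function is $K_{t-t'}*\nabla F(t')$. Pairing with a test function and applying Fubini's theorem, we obtain
\[
z(t)=\mathcal IF,\qquad \nabla z(t)=\mathcal I(\nabla F)
\]
in the sense of distributions. Thus $z(t)$ and its distributional gradient are continuous, which means that $z(t)\in C^1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Let $v_0$ be given by \eqref{data}. By Lemma \ref{lin} it lies in the required spaces, and Theorem \ref{gwp} provides the solution $v\in C(\R:H^2)$.

For $f,g\in H^2$, the Leibniz rule, the Cauchy-Schwarz inequality and the embedding $H^2\subset L^\infty$ give
\begin{equation}\label{product}
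\|f(\p_xg+\p_yg)\|_{W^{1,1}}+\|f(\p_xg+\p_yg)\|_{L^2}\lesssim\|f\|_{H^2}\|g\|_{H^2}.
\end{equation}
Hence $v(\p_xv+\p_yv)\in C(\R:W^{1,1}\cap L^2)$, and Proposition \ref{smooth} shows that $z_1(t)\in C^1$ for every $t>0$.

By \eqref{duhamel} and Lemma \ref{lin}, it follows that
\[
v(t)\in C^1\quad\text{for } t>0,\ t\notin\Z^+,\qquad
v(n)-2^{-n}\phi\in C^1\quad\text{for } n\in\Z^+.
\]
Since $\phi$ is smooth away from the origin and $\p_x\phi(X)\to+\infty$ as $X\to0$, both \eqref{dbu} and \eqref{infty} follow.
\end{proof}

\begin{remark}
In \cite{LPD} the class of the solution is written $C(\R:H^s)\cap\dots$, leaving implicit the auxiliary spaces of the local theory in $H^s\cap L^2(\langle X\rangle^s\,dxdy)$ from \cite{BJM,FP}. Our datum belongs to this weighted space for every $s\le2$, so that theory applies to it. The solution $\tilde v$ it provides has $\nabla\tilde v\in L^2_TL^\infty_{xy}$, and the usual estimate
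\[
\frac{d}{dt}\|v-\tilde v\|_{L^2}^2\lesssim\|\nabla\tilde v\|_{L^\infty}\|v-\tilde v\|_{L^2}^2
\]
shows that $\tilde v=v$. Thus $v$ lies in those auxiliary spaces as well, although they play no role in our proof.
\end{remark}

\section{Proof of nonlinear smoothing for $k\ge2$ and for rougher data}\label{ext}

\begin{proof}[Proof of Theorem \ref{main2}]
Since $H^2$ is a Banach algebra, $v^k\in C([0,T]:H^2)$. Taking $f=v^k$ and $g=v$ in \eqref{product}, we see that $v^k(\p_xv+\p_yv)\in C([0,T]:W^{1,1}\cap L^2)$. Proposition \ref{smooth} gives $z_k(t)\in C^1$, and we conclude as above from $v(t)=\varepsilon V(t)v_0-\mu z_k(t)$.
\end{proof}

Finally, we show that the kernel method also works below $H^2$, at the price of a frequency decomposition.

\begin{proposition}\label{rough}
Let $3/2<s\le2$ and $v\in C([0,T]:H^s)$. Then the function $z_1(t)$ defined in \eqref{duhamel} belongs to $C^{1,s-3/2}(\R^2)$ for $0<t\le T$.
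\end{proposition}

\begin{proof}
For $N=2,4,8,\dots$, let $P_N$ be the usual smooth Littlewood-Paley projection to frequencies $N/2\le|(\xi,\eta)|\le2N$. Let $\widetilde P_N$ be a projection of the same type to a larger annulus, with $\widetilde P_NP_N=P_N$. Since $z_1(t)\in L^2$, its low frequency part is bounded. By the Littlewood-Paley characterization of H\"older spaces \cite[Chapter VI]{St}, it therefore suffices to prove that $\|P_Nz_1(t)\|_{L^\infty}\lesssim N^{1/2-s}$.

The classical bounds $|\Ai(x)|\lesssim\langle x\rangle^{-1/4}$ and $|\Ai'(x)|\lesssim\langle x\rangle^{1/4}$ (see \cite[Chapter 9]{NIST}) give, for $|h|\le1$,
\[
|\Ai(x+h)-\Ai(x)|\lesssim\min\big\{\langle x\rangle^{-1/4},\,|h|\langle x\rangle^{1/4}\big\}\le|h|^{1/2}.
\]
For $|h|\ge1$ the left-hand side is $O(|h|^{1/2})$ because $\Ai$ is bounded. By \eqref{kernel}, $|K_\tau(X+Y)-K_\tau(X)|\lesssim\tau^{-5/6}|Y|^{1/2}$ for $\tau>0$. The kernel of $\widetilde P_N$ has mean zero, so
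\begin{equation}\label{PK}
\|\widetilde P_NK_\tau\|_{L^\infty}\lesssim N^{-1/2}\tau^{-5/6}.
\end{equation}

Next, let $F=\frac12(\p_x+\p_y)v^2$ and split $v=v_\ell+v_h$, where $\widehat{v_\ell}$ is the restriction of $\widehat v$ to $|(\xi,\eta)|<N/8$. Then $P_N(v_\ell^2)=0$ and $v^2-v_\ell^2=v_h(v+v_\ell)$. Bernstein's inequality yields
\begin{equation}\label{PF}
\|P_NF\|_{L^1}\lesssim N\|v_h\|_{L^2}\|v\|_{L^2}\lesssim N^{1-s}\|v\|_{H^s}^2.
\end{equation}
Since $P_NV(\tau)F=(\widetilde P_NK_\tau)*P_NF$, estimates \eqref{PK} and \eqref{PF} imply
\[
\|P_Nz_1(t)\|_{L^\infty}\lesssim N^{1/2-s}\int_0^t(t-t')^{-5/6}\|v(t')\|_{H^s}^2\,dt',
\]
and the integral is finite.
\end{proof}

\end{document}
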